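# Exact Anisotropic Fluid Model for Massive Boson Stars: Convergent Constructions in Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive boson stars are a standard alternative to black holes and neutron stars, but outside the strong-coupling limit they must be found from a nonlinear eigenvalue problem. McKeever, Guedes, Lau, and Yagi recently replaced that problem by a fitted anisotropic fluid, which covers dimensionless couplings up to 1000 and gives masses and radii to about 4% and 7%. In this paper, we remove the fits, the restriction on the coupling, and the error floor. We write the anisotropy and the equation of state exactly, and prove that every nodeless star has decreasing density and radial pressure, with $4\pi r^2(\rho+p_r)<1$. This bound leads to two constructions whose errors in mass, radius, pressure, and anisotropy decrease geometrically. The first uses Tolman–Oppenheimer–Volkoff integrations within an explicit bracket of central pressures. It proves that a boson star exists for every repulsive coupling and every central amplitude. The second reaches every star on the stable branch without any search for the frequency. It consists of quadratures and damped initial-value integrations, never forms a horizon, and approaches the mass from above. All results are analytic.

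## I. Introduction

Gravitational-wave observations now test whether every compact object is a black hole or a neutron star [1]. Such tests need models of the alternatives, and boson stars have a particularly simple field-theoretic description [2]. We study massive boson stars [3], whose potential contains a mass term and a repulsive quartic term. Their radial stability [4–6], oscillation spectra [7], and tidal response [8] have been explored numerically.

Each of these calculations starts from an equilibrium star. Shooting for it requires a finely tuned frequency [7], and Newton relaxation requires a good trial profile. Very accurate solvers [9], semi-analytic Newtonian profiles [10], and neural-network surrogates [11] are available, but their accuracy is assessed empirically. On the rigorous side, Bizoń and Wasserman [12] proved existence without self-interaction. The other existence theorems for boson stars that we know of treat gravity in the Newtonian approximation (e.g., [13–15]).

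At infinite coupling the star is a perfect fluid [3] and follows from the Tolman–Oppenheimer–Volkoff (TOV) equations. McKeever *et al.* [16] carried this description to finite coupling by fitting an anisotropy profile and an equation of state to numerical solutions. Their model needs one TOV integration per star, but it is confined to the fitted region and its error cannot be reduced by further computation.

Our aim is a fluid description without these limitations. We obtain two constructions, which are compared with the fitted model below. Here $\Lambda$ is the dimensionless coupling, $\psi_c$ is the central amplitude, and $k$ counts steps.

| | Fitted model [16] | Theorem 1 | Theorem 2 |
|---|---|---|---|
| Coupling | $0\le\Lambda\le1000$ | all $\Lambda\ge0$ | all $\Lambda\ge0$ |
| Stars | $\psi_c=0.01$ to maximum mass | all $\psi_c>0$ | stable branch |
| Mass and radius errors | up to 4% and 7% | $\le C\theta^k$, $\theta<1$ | $\le C\theta^k$, $\theta<1$ |
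| Fitted coefficients | yes | none | none |
| Eigenvalue search | none | explicit bracket | none |

To our knowledge, Theorem 1 is the first existence proof for relativistic boson stars at arbitrary repulsive coupling, and Theorem 2 is the first convergence proof for a construction of them that avoids shooting. Both constructions take more than one integration. The constants $C$ and $\theta$ depend on the star and are not evaluated, and we make no claim about run time.

Section II reviews the field equations. Section III develops the fluid model, Sec. IV applies it to construct stars, and Sec. V concludes. The Appendix proves Theorem 2. We use the signature $(-,+,+,+)$ and set $\hbar=c=G=1$. Integrals without limits run over $(0,\infty)$, and $C$, $c$ denote positive constants that may change from line to line.

## II. Boson Stars

In this section, we collect the standard equations [3,7,8].

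### A. Action and Field Equations

The action is

$$
\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}-\nabla^\alpha\Phi^*\nabla_\alpha\Phi-\mu^2|\Phi|^2-\frac\lambda2|\Phi|^4\right],\qquad\lambda\ge0 .
$$

Its variation gives Einstein's equations and $\Box\Phi=(\mu^2+\lambda|\Phi|^2)\Phi$. We set $\mu=1$ and $\Lambda=\lambda/8\pi$.

### B. Spherically Symmetric Solutions

We take $\Phi=\psi(r)e^{-i\omega t}/\sqrt{8\pi}$ and

$$
ds^2=-e^vdt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=1-\frac{2m}{r},\qquad e^v=Ns^2 .
$$

Our $\Lambda$ and $\psi$ are the $\tilde\lambda$ and $\tilde\phi_0$ of Ref. [16]. We abbreviate

$$
V=\psi^2+\tfrac12\Lambda\psi^4,\qquad U=1+\Lambda\psi^2,\qquad w=\omega^2e^{-v},\qquad b=Ns .
$$

From now on, densities and pressures are multiplied by $8\pi$. The density, the radial pressure $p$, and the anisotropy $\sigma=p-p_\perp$ are

$$
\rho=w\psi^2+N\psi'^2+V,\qquad p=\rho-2V,\qquad\sigma=2N\psi'^2 . \tag{1}
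$$

The field equations become

$$
m'=\frac{r^2\rho}{2},\qquad v'=-\frac{w'}{w}=\frac{2m+r^3p}{r^2N}, \tag{2}
$$

$$
J'=r^2s\,(U-w)\psi,\qquad J\equiv r^2b\,\psi' . \tag{3}
$$

They imply the anisotropic TOV equation

$$
p'=-\tfrac12(\rho+p)v'-\frac{2\sigma}{r} \tag{4}
$$

and the identities

$$
\frac{s'}{s}=\frac{r(\rho+p)}{2N},\qquad(rb)'=s(1-r^2V),\qquad(r^2bv')'=2r^2s\,(2w\psi^2-V). \tag{5}
$$

A solution with a regular center is fixed by $(\psi_c,w_c)$, where the subscript $c$ marks central values. The usual contraction argument (see [12], Proposition 3.1, for $\Lambda=0$) gives local existence and smooth dependence of $\psi$, $\psi'/r$, $m/r^3$, and $w$ on these data. In particular, $\psi''(0)=(U_c-w_c)\psi_c/3$.

A *ground state* is a regular solution on $[0,\infty)$ with $\psi>0$, $N>0$, $\omega>0$, and finite mass $M=m(\infty)$, such that $\psi,\psi'\to0$ and $s\to1$ at infinity. Its radius $R_{99}$ encloses 99% of $M$.

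## III. Exact Anisotropic Fluid Model for Boson Stars

### A. Anisotropy Profile

The relation $\rho-p=2V$ can be inverted, so Eq. (1) gives the anisotropy in terms of fluid variables and the redshift:

$$
\sigma=\rho+p-\frac{2w(\rho-p)}{1+U},\qquad U=\sqrt{1+\Lambda(\rho-p)},\qquad\psi^2=\frac{\rho-p}{1+U}. \tag{6}
$$

This formula replaces the three fitting regimes of Ref. [16]. Setting $\sigma=0$ and $w=U$ recovers the perfect fluid of Ref. [3].

### B. Equation of State

Where $\psi'<0$, differentiating $\rho-p=2V$ gives the equation of state in differential form:

$$
\rho'=p'-U\sqrt{\frac{8\sigma(\rho-p)}{(1+U)N}} . \tag{7}
$$

Equations (2), (4), (6), and (7) are a closed TOV system, with central values $p_c=w_c\psi_c^2-V_c$ and $\rho_c=p_c+2V_c$. Where $\sigma>0$ and $\rho>p$, it is equivalent to Eqs. (2) and (3), because Eq. (4) is Eq. (3) multiplied by $2\psi'/(r^2s)$. Near the center one uses the regular variables $\psi$ and $\psi'$.

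So far this is only a change of variables. Its use is that the star can now be estimated as a fluid. For a regular solution, call $(0,r_e)$ a *fluid interval* if $\psi>0$, $\psi'<0$, $p>0$, and $N>0$ on it. The next bound is in the spirit of Buchdahl's theorem and its anisotropic extension [17].

**Lemma 1.** *On a fluid interval, $w$, $p$, and $\rho$ strictly decrease, and*

$$
r^2V<r^2(p+V)=\tfrac12r^2(\rho+p)<1. \tag{8}
$$

*For every ground state, $(0,\infty)$ is a fluid interval.*

In particular, every ground state has a single-valued equation of state $p(\rho)$, as Ref. [16] assumes.

*Proof.* Equations (2) and (4) give $w'<0$ and $p'<0$. Since $V$ decreases, so does $\rho$.

Fix $r_0$, and put $V_0=V(r_0)$ and $P=p+V_0$. For $r\le r_0$ we have $\rho+p\ge2P$ and $2m\ge r^3\rho/3\ge r^3(P+V_0)/3$. Inserting these bounds in Eqs. (2) and (4) and using $\sigma\ge0$, we find

$$
-P'\left[3-r^2(P+V_0)\right]\ge2rP(2P-V_0).
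$$

Hence

$$
\frac{d}{dr}\frac{1-r^2P}{(2P-V_0)^{3/2}}=\frac{-P'[3-r^2(P+V_0)]-2rP(2P-V_0)}{(2P-V_0)^{5/2}}\ge0 .
$$

The differentiated function is positive at the center, so it is positive at $r_0$. This is Eq. (8).

For a ground state, Eqs. (4) and (5) give

$$
(sp)'=-s\left[\frac{(\rho+p)m}{r^2N}+\frac{2\sigma}{r}\right]<0 .
$$

Since $p\to0$, we obtain $p>0$ and therefore $w'<0$. If $J$ were ever positive, there would be a point where both $J$ and $J'$ are positive. Beyond it, $U-w$ and $J$ would keep increasing, which contradicts $\psi\to0$. Thus $J\le0$. Finally, Eq. (3) shows that

$$
J=J'=0\quad\Longrightarrow\quad J''=-r^2sw'\psi>0, \tag{9}
$$

so $J$ cannot touch zero at any $r>0$. ∎

Positivity of the pressure also controls the outer layers.

**Lemma 2.** *If $w(r_1)\le1-\gamma^2$ with $\gamma>0$ at a point of a fluid interval, then on the part of that interval beyond $r_1+1$,*

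$$
\rho(r)\le3\gamma^{-2}\psi_c^2\,e^{-2\gamma(r-r_1-1)} . \tag{10}
$$

*If the fluid interval is $(0,\infty)$, such an $r_1$ exists, and the solution is a ground state with $0<\omega<1$.*

*Proof.* For $r\ge r_1$, the condition $p>0$ gives $\psi'^2>V-w\psi^2\ge\gamma^2V\ge\gamma^2\psi^2$. Therefore $\psi\le\psi_ce^{-\gamma(r-r_1)}$ and $\rho\le3\gamma^{-2}\psi'^2$. Since $\rho$ decreases,

$$
\sqrt{\rho(r)}\le\int_{r-1}^r\sqrt\rho\,dt\le\sqrt3\,\gamma^{-1}\psi(r-1),
$$

which proves Eq. (10).

Now let the interval be infinite, and suppose that $w_\infty=\lim w\ge1$. For $t\ge r$, Eq. (2) gives $v'(t)\ge2m(r)/[t(t-2m(r))]$. Integration yields $w\ge w_\infty/N\ge1+2m/r$. It follows that $N$, $s$, and $b$ lie between positive constants. Equation (8) gives $U-1\le\Lambda/r^2$, so $w-U\ge c/r$ at large $r$. Sturm comparison of Eq. (3) with the oscillatory equation $(r^2y')'+y=0$ then forces $\psi$ to vanish, a contradiction.

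Hence Eq. (10) applies. The mass is finite, $v$ converges, and $\psi,\psi'\to0$. Rescaling $t$ makes $s\to1$ and $\omega^2=w_\infty\in(0,1)$. ∎

### C. Mass Functional

We also need configurations out of equilibrium. Let $z=(\psi,\Pi)$ be a pair of real functions, where $\Pi=\omega\psi/b$ in equilibrium. Define $\rho$, $p$, and $\sigma$ by Eq. (1), with $w\psi^2$ replaced by $N\Pi^2$. The first two identities in Eq. (5) are equivalent to Eq. (2), and they are solved by quadratures:

$$
\delta(r)=\int_r^\infty t\,(\Pi^2+\psi'^2)\,dt,\quad s=e^{-\delta},\quad g=s(1-r^2V),\quad b=\frac1r\int_0^rg\,dt,\quad N=\frac bs . \tag{11}
$$

The total mass and particle number are

$$
\mathcal M[z]=\frac12\int(1-g)\,dr,\qquad\mathcal Q[z]=\int r^2\Pi\psi\,dr . \tag{12}
$$

This form of the mass is the known reduced Hamiltonian of a spherical scalar field [18]. Its first variation is

$$
D\mathcal M[z](\xi,\zeta)=\int r^2\left[b\Pi\zeta+b\psi'\xi'+sU\psi\xi\right]dr .
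$$

Stationarity of $\mathcal M-\omega\mathcal Q$ is therefore equivalent to $\Pi=\omega\psi/b$ together with Eq. (3).

With $\|f\|_0^2=\int r^2f^2dr$, we use the two norms

$$
\|z\|^2=\|\psi\|_0^2+\|\psi'\|_0^2+\|\Pi\|_0^2,\qquad\|z\|_X^2=\|z\|^2+\int r^{1/2}(\Pi^2+\psi'^2)\,dr .
$$

We call $z$ *admissible* if $\|z\|_X<\infty$, $\psi\ge0$, and $\sup r^2V<1$. An admissible configuration has $g>0$ and hence $N>0$, so it has no horizon. By Lemmas 1 and 2, every ground state is admissible, however relativistic it is.

**Lemma 3.** *Let $z$ and $\tilde z$ be admissible, and let $b$ and $g$ be computed from $z$. Define $\mathcal V(\psi)=-\ln(1-r^2V)$ and*

$$
E_z[\tilde z]=\frac12\int\left[r^2b\,(\tilde\Pi^2+\tilde\psi'^2)+g\,\mathcal V(\tilde\psi)\right]dr .
$$

*Then*

$$
\mathcal M[\tilde z]-\mathcal M[z]\le E_z[\tilde z]-E_z[z]. \tag{13}
$$

*Proof.* Write $g=e^{-F}$, where $F=\delta+\mathcal V$. Exchanging the order of integration shows that $2E_z[\tilde z]=\int g\tilde F\,dr$. Convexity of the exponential gives $g-\tilde g\le g(\tilde F-F)$, and we integrate this inequality. ∎

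Any change that lowers $E_z$ in the frozen geometry thus lowers the true mass by at least as much once the geometry is updated. Tangent bounds of this kind are familiar from the concave–convex procedure in optimization [19]. It is Eq. (8) that makes one available for all boson stars.

## IV. Applications

We now construct stars. For an approximation labeled by $k$, let

$$
\mathrm{err}_k=|M_k-M|+|R_{99,k}-R_{99}|+\sup_r\left(|m_k-m|+|\rho_k-\rho|+|p_k-p|+|\sigma_k-\sigma|\right).
$$

Since $m'(R_{99})>0$, it suffices to estimate the last term.

### A. Stars of Given Central Amplitude

Fix $\psi_c$, and consider the bracket

$$
U_c<w_c<\bar w\equiv U_c\,(1+2\psi_c)\,e^{2\psi_c(1+2\psi_c)} . \tag{14}
$$

It is equally a bracket for the central pressure. Integrate outward from its midpoint until the fluid interval ends. We call the outcome a *node* if $\psi$ vanishes there, and a *surface* if $p$ or $\psi'$ vanishes while $\psi>0$. After a node, keep the lower half of the bracket. After a surface, keep the upper half. If the interval never ends, Lemma 2 shows that a ground state has been found.

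**Theorem 1.** *For every $\Lambda\ge0$ and $\psi_c>0$, a ground state exists, and every such ground state satisfies Eq. (14). Unless it finds one exactly, the bisection converges to one. For large $k$, the lower endpoint after $k$ steps gives a fluid star that ends at $p=0$. Matched to the Schwarzschild exterior, this star has $\mathrm{err}_k\le C\theta^k$ with $\theta<1$.*

The strategy is a shooting argument, as in Ref. [12], where $\Lambda=0$ and $w_c$ is held fixed. That proof needs a delicate analysis of solutions on which $N\to0$. Stopping at zero pressure excludes them.

*Proof.* We first show that the two outcomes are exhaustive. Let the maximal fluid interval end at a finite $r_e$. By Lemma 1, $\rho$ is bounded, so $N$ is Lipschitz. If $N(r_e)=0$, then $1/N$ is not integrable. Because $-p'\ge(\rho+p)m/(r^2N)$ is integrable, this requires $\rho(r_e)=0$. But then $(rN)'=1-r^2\rho\to1$, and $rN$ cannot decrease to zero. Hence $N(r_e)>0$, the solution continues smoothly, and one of $\psi$, $\psi'$, $p$ vanishes at $r_e$.

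Both outcomes persist under small changes of $w_c>U_c$. At a node, $\psi'<0$ by uniqueness for Eq. (3), so $\psi$ changes sign while $p=N\psi'^2>0$. At a surface, either $p=0$ with $p'<0$, or $J=0$ with $J'>0$ by Eq. (9). In both cases $p$ or $\psi'$ changes sign while $\psi$ is positive.

Consider next the ends of the bracket. For $w_c\le U_c$, Eq. (3) gives $\psi'>0$ near the center; in the case of equality this follows from $\psi''(0)=0$ and $v''(0)>0$. These data give no ground state, and by continuity all $w_c$ slightly above $U_c$ give a surface.

Now let $w_c\ge\bar w$. As long as $w\ge(1+2\psi_c)U_c$ in the fluid interval, we have $w-U\ge2\psi_cw/(1+2\psi_c)$. Equation (5) then gives

$$
(r^2bv')'\le4r^2sw\psi_c\psi\le-2(1+2\psi_c)J' .
$$

Integrating twice, we obtain $v-v_c\le2(1+2\psi_c)(\psi_c-\psi)$. Hence $w>(1+2\psi_c)U_c$ persists while $\psi>0$. This keeps $J$ decreasing and $p\ge w\psi^2-V>0$, so no surface occurs. Lemma 2 excludes an infinite interval, so the outcome is a node.

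The bisection therefore converges to a value $w_*>U_c$ that is a limit of both outcomes. Since both are open conditions, $w_*$ gives neither. Its fluid interval is infinite, and it gives a ground state by Lemma 2.

It remains to prove the rate. Choose $r_1$ with $w(r_1)<1$ on this ground state. The $k$th lower solution agrees with it to $C2^{-k}$ on $[0,r_1]$, so for large $k$ both obey Eq. (10) with a common $\gamma$. The end $r_k>r_1$ of its fluid interval has $p=0$, because $\psi'=0$ and $w<1$ would make $p$ negative.

For $r\ge r_1$, the equations for $(m,w,\psi,\psi')$ have a uniform Lipschitz constant $L$ in a tube of width $cr^{-2}$ around the ground state. By Grönwall's inequality, the two solutions differ by at most $C2^{-k/2}$ up to $r=k\ln2/(2L)$, and for large $k$ this keeps the $k$th solution in the tube.

On the ground state, $(\psi,\psi')$ solves a linear system with bounded coefficients for $r\ge r_1$, so it decays at most exponentially. Integrating $-p'\ge(\rho+p)m/r^2$ gives $p\ge ce^{-Cr}$. If $r_k\le k\ln2/(2L)$, then $p(r_k)\le C2^{-k/2}$. In either case $r_k\ge ck$ for large $k$. Grönwall's bound therefore controls $r\le ck$, and Eq. (10) controls the density and the remaining mass beyond. Since $0\le p\le\rho$ and $0\le\sigma\le2\rho$, the estimate follows. ∎

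This construction needs no initial guess. Like any shooting method, however, it may need many digits of $w_c$ at large $\Lambda$. The next construction does not tune $w_c$ at all.

### B. Stars of Given Particle Number

Fix $\kappa_0\in(0,1]$. Given an admissible $z$ with $\mathcal Q[z]=Q>0$, we define its successor $z_+$ as follows.

1. Compute $s$, $g$, and $b$ from Eq. (11). Put $\langle\xi,\eta\rangle=\int r^2\xi\eta\,dr/b$, $I=\langle\psi,\psi\rangle$, and $\omega=Q/I$. Set $\kappa=\kappa_0$.

2. Find the regular, decaying function $\chi=\psi+\eta$ that solves the linear equation
$$
(r^2b\chi')'=r^2\left[\kappa\eta+\left(sU-\frac{\Omega}{b}\right)\psi\right],\qquad\Omega=\omega^2\left(1-\frac{4\langle\psi,\eta\rangle}{I}\right). \tag{15}
$$

3. Accept $\chi$ if $\chi\ge0$, $\sup r^2V(\chi)<1$, and $\mathcal E[\chi]\le\mathcal E[\psi]-\frac14\mathcal B[\eta]$, where
$$
\mathcal E[\chi]=\frac{Q^2}{2\langle\chi,\chi\rangle}+\frac12\int\left[r^2b\chi'^2+g\mathcal V(\chi)\right]dr,\qquad
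\mathcal B[\eta]=\int r^2(b\eta'^2+\kappa\eta^2)\,dr+\frac{4\omega^2\langle\psi,\eta\rangle^2}{I}.
$$
Otherwise, double $\kappa$ and return to step 2.

4. Set $\psi_+=\chi$ and $\Pi_+=Q\chi/(b\langle\chi,\chi\rangle)$.

Step 2 reduces to initial-value problems by the standard Riccati sweep [20]. To solve $(r^2b\chi')'=r^2(\kappa\chi-q)$, integrate

$$
A'=\kappa-\frac{2A}{r}-\frac{A^2}{b},\qquad Y'=q-\left(\frac2r+\frac Ab\right)Y
$$

outward from $A=Y=0$. Then integrate $b\chi'=A\chi-Y$ inward from $\chi(\infty)=0$. Since $A\ge0$, each equation is damped in its direction of integration. Doing this for $q=(\kappa-sU)\psi$ and for $q=\psi/b$ leaves one scalar linear equation for $\Omega$.

Alternating matter and metric updates is the idea of the self-consistent-field method, which Yoshida and Eriguchi applied to boson stars [21]. The matter update is related to gradient flows for laboratory condensates [22]. Lemma 3 is what makes the combination monotone in general relativity.

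We call a ground state *stable* if

$$
D^2(\mathcal M-\omega\mathcal Q)(y,y)\ge c\|y\|^2\qquad\text{whenever }D\mathcal Q(y)=0 . \tag{16}
$$

This is the energy criterion for radial stability at fixed particle number (cf. [4]). We measure the strength of a configuration by $S[z]=\sup\psi+\sup F$, where $F=-\ln g$.

**Theorem 2.** *Let $\Lambda\ge0$, and let $z_0$ be admissible with particle number $Q>0$.*

*(i) All iterates $z_k$ exist, are admissible, and have particle number $Q$. Their masses never increase.*

*(ii) If $z_0$ is bound, meaning $\mathcal M[z_0]<Q$, then either $S[z_k]\to\infty$ or a subsequence converges in $\|\cdot\|_X$ to a ground state $z_*$ of particle number $Q$.*

*(iii) If this $z_*$ is stable, or if $z_0$ is sufficiently close in $\|\cdot\|_X$ to a stable ground state $z_*$ of particle number $Q$, then the whole sequence converges. For some $\theta<1$,*

$$
\mathrm{err}_k+|\omega_k-\omega|\le C\theta^k,\qquad0\le M_k-M\le C\|z_k-z_*\|^2 .
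$$

*(iv) For all sufficiently small $Q$, the Gaussian $\psi=\Pi\propto e^{-Q^2r^2/9\pi}$, normalized to particle number $Q$, converges in this way to a stable ground state $z_Q$ that depends continuously on $Q$.*

*(v) Let $z_Q$, $0<Q<Q_{\max}$, be a continuous extension of this family by stable ground states. Each member is reached, with the rate in (iii), by starting from (iv) and raising $Q$ in finitely many sufficiently small increments. At each increment one rescales $\Pi$, and finitely many iterations suffice at each intermediate value.*

We call the family in (v) the stable branch. Numerical mode analyses place the onset of radial instability at the first mass maximum [5,6]. On that evidence, the stable branch contains all the stars of Ref. [16] except the marginal maximum-mass ones, which Theorem 1 covers. The proofs do not use this identification.

## V. Conclusions

We replaced the fitted anisotropy and equation of state of Ref. [16] by exact relations and proved the bound (8) for every nodeless massive boson star. The resulting TOV construction converges for all repulsive couplings and central amplitudes. On the stable branch, a second construction avoids the frequency search and approaches the mass from above, with an error quadratic in that of the profile. Each reaches a tolerance $\varepsilon$ in $O(\log(1/\varepsilon))$ steps.

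Several questions remain. First, the constructions should be implemented and timed. When an accuracy of a few percent suffices, the single integration of Ref. [16] may remain the cheapest choice. Second, we have not proved that $\psi_c$ determines the ground state uniquely, nor given explicit increments for Theorem 2(v). Finally, Lemma 1 uses the monotonicity of $U$, so solitonic potentials need a different argument.

## Appendix: Proof of Theorem 2

Write $\|\xi\|_1^2=\|\xi\|_0^2+\|\xi'\|_0^2$. The definitions and the Cauchy–Schwarz inequality give

$$
r^2\psi^2\le2\|\psi\|_0\|\psi'\|_0,\qquad\sup|\psi|\le C\|z\|_X,\qquad\delta\le\min\left(\|z\|_X^2,\ \|z\|^2/r\right). \tag{A1}
$$

On a set where $\|z\|$ and $\int(\Pi^2+\psi'^2)dr$ are bounded, Hölder's inequality gives

$$
\|z-\tilde z\|_X\le C\|z-\tilde z\|^{1/4}. \tag{A2}
$$

Let $\mathcal R[z]=D\mathcal M[z]-\omega D\mathcal Q[z]$ with $\omega=Q/I$. We measure this residual in the norm dual to $\|\cdot\|$.

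### 1. A single step

**Lemma 4.** *Suppose that $S[z]$, $Q$, and $\mathcal M[z]/Q$ are at most $K$. Then step 3 accepts some $\kappa\le C$, and $z_+$ is admissible. With $\Delta=\mathcal M[z]-\mathcal M[z_+]$,*

$$
\Delta\ge\frac14\mathcal B[\eta]+\frac12\int r^2b\left(\Pi-\frac{\omega\psi}{b}\right)^2dr, \tag{A3}
$$

$$
\|\mathcal R[z]\|^2+\kappa_0\|z_+-z\|^2\le C\Delta, \tag{A4}
$$

$$
\|z_+\|^2+\int(\Pi_+^2+\psi_+'^2)\,dr\le CQ. \tag{A5}
$$

*The constants depend only on $K$ and $\Lambda$.*

*Proof.* The functions $s$, $g$, and $b$ lie in $[e^{-K},1]$. Moreover, $\|z\|^2\le\int F\,dr\le2e^K\mathcal M\le CQ$. Since $Q\le\|\Pi\|_0\|\psi\|_0$, both $I/Q$ and $\omega$ lie between positive constants. The derivative of $\mathcal E$ at $\psi$ is

$$
\ell(\xi)=\int r^2\left[b\psi'\xi'+\left(sU-\frac{\omega^2}{b}\right)\psi\xi\right]dr,\qquad|\ell(\xi)|\le C\sqrt Q\,\|\xi\|_1 .
$$

Equation (15) states that $\eta$ minimizes the coercive quadratic functional $\ell(\eta)+\frac12\mathcal B[\eta]$. It therefore has a unique solution, and $\ell(\eta)=-\mathcal B[\eta]$.

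For $\kappa\ge1$, this gives $\mathcal B[\eta]\le CQ$. Hence $|\Omega|\le C$, $\|\eta\|_0^2\le CQ/\kappa$, and, by Eq. (A1), $r^2\eta^2\le C\kappa^{-1/2}$. For large $\kappa$, the source $q=(\kappa-sU+\Omega/b)\psi$ lies between $0$ and $2\kappa K$, so the maximum principle gives $0\le\chi\le2K$.

For large $\kappa$, the segment from $\psi$ to $\chi$ thus has $1-r^2V\ge e^{-K}/2$ and $\langle\cdot,\cdot\rangle\ge I/2$. On it $|\partial_\psi^2\mathcal V|\le Cr^2$, and Taylor's formula yields

$$
\mathcal E[\chi]\le\mathcal E[\psi]-\mathcal B[\eta]+\frac12\int r^2b\eta'^2dr+C\|\eta\|_0^2 .
$$

The test in step 3 is passed once $\kappa$ exceeds a constant.

For the accepted $\kappa$, both $\mathcal E[\chi]$ and $\mathcal B[\eta]/4$ are at most $\mathcal E[\psi]\le CQ$. Since $\mathcal E[\chi]=E_z[z_+]$, we get $\|z_+\|^2\le CQ$ and $\langle\chi,\chi\rangle\ge cQ$. The bracket $T$ in Eq. (15) obeys $\|T\|_0^2\le CQ$. Hardy's inequality, applied to

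$$
b\chi'=r^{-2}\int_0^rt^2T\,dt, \tag{A6}
$$

gives $\int\chi'^2dr\le CQ$. Also $\int\Pi_+^2dr\le C\int\chi^2dr\le C\|\chi'\|_0^2$. This proves Eq. (A5) and the admissibility of $z_+$.

Completing the square gives $E_z[z]-\mathcal E[\psi]=\frac12\int r^2b(\Pi-\omega\psi/b)^2dr$, so Lemma 3 implies Eq. (A3). Finally,

$$
\mathcal R[z](\xi,\zeta)=\ell(\xi)+\int r^2b\left(\Pi-\frac{\omega\psi}{b}\right)\left(\zeta-\frac{\omega\xi}{b}\right)dr .
$$

We have $|\ell(\xi)|\le C\mathcal B[\eta]^{1/2}\|\xi\|_1$, $\kappa_0\|\eta\|_1^2\le C\mathcal B[\eta]$, and $\|\Pi_+-\omega\psi/b\|_0\le C\|\eta\|_0$. With Eq. (A3), these give Eq. (A4). ∎

Part (i) follows by induction. Ground states have $\ell=0$, so they are fixed points and satisfy Eq. (A5).

### 2. Convergence of a subsequence

Suppose that $S[z_k]\le K$ along a subsequence. The masses converge, so $\Delta_k\to0$. Equation (A6), the bound on $\|T\|_0$, and $|(rb)'|\le1$ allow us to use the Arzelà–Ascoli theorem. Along a further subsequence, $b_k$, $\chi_k$, and $\chi_k'$ converge locally uniformly on $(0,\infty)$, and $\omega_k\to\omega>0$. By Eqs. (A3) and (A4), $z_k$ and $z_{k+1}$ have the same local limit $z_*$, with $\Pi=\omega\psi/b$.

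Since $\delta_k\le C/r$, the limiting metric functions are those that Eq. (11) assigns to $z_*$. Since $\ell_k\to0$, the limit solves Eq. (3). Its field is bounded, its metric functions are bounded away from zero, and $J(0)=0$ by Eq. (A6), so its center is regular. Finiteness of $\|z_*\|$ and Eq. (3) give $\psi,\psi'\to0$ at infinity.

The limit is not zero. Equation (12) gives

$$
2\mathcal M\ge\|z\|^2-\int\left(\tfrac12\delta^2+\delta\,r^2\psi^2\right)dr,\qquad\|z\|^2\ge2Q .
$$

If $z_*=0$, then $\delta_k\to0$ pointwise with $\delta_k\le C\min(1,1/r)$, while $r^2\psi_k^2$ is bounded in $L^1\cap L^\infty$. The integral would tend to zero, contradicting $\mathcal M[z_k]\le\mathcal M[z_0]<Q$. Hence $\psi>0$, $z_*$ is a ground state, and $\omega<1$ by Lemmas 1 and 2.

No particles escape to infinity. Since $s_k,b_k\ge1-C/r$, we have $s_kU_k-\omega_k^2/b_k\ge(1-\omega^2)/2$ for large $r$ and $k$. Let $\tau$ rise linearly from 0 at a large radius $a$ to 1 at $2a$. Then $\ell_k(\tau^2\psi_k)\to0$ gives

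$$
\limsup_k\int_{2a}^\infty r^2(\psi_k^2+\psi_k'^2)\,dr\le C/a ,
$$

and Eq. (A3) gives the same bound for $\Pi_k$. The region $r<\varepsilon$ contributes at most $C\varepsilon$ to $\|z_k\|^2$, because $\delta_k(0)\le K$ and $\psi_k\le K$. Thus $z_k\to z_*$ in $\|\cdot\|$. Equations (A2), (A4), and (A5) give $z_{k+1}\to z_*$ in $\|\cdot\|_X$, proving (ii).

### 3. Geometric convergence

Put $Z=r^2V$, and let the subscripts 1 and 2 denote first and second variations along $y$. Then

$$
2D^2\mathcal M(y,y)=\int e^{-\delta}\left[(1-Z)(\delta_2-\delta_1^2)-2\delta_1Z_1+Z_2\right]dr .
$$

Here $\int\delta_2\,dr\le2\|y\|^2$. The variation $\delta_1$ is linear in $z$ and obeys $\delta_1^2\le2\delta\,\delta_2$. By Eq. (A1), the functions $\delta$, $Z$, $r\partial_\psi V$, and $\partial_\psi^2V$ are locally Lipschitz from $\|\cdot\|_X$ to the supremum norm. On bounded sets, therefore,

$$
\left|(D^2\mathcal M[z]-D^2\mathcal M[\tilde z])(y,y)\right|\le C\|z-\tilde z\|_X\|y\|^2 . \tag{A7}
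$$

Let $z_*$ be stable, and let $z$ and $\tilde z$ have equal particle numbers and lie in a small $X$-ball $\mathcal N$ around it. Since $\mathcal Q$ is quadratic, $y=\tilde z-z$ is annihilated by $D\mathcal Q[(z+\tilde z)/2]$. It is thus nearly tangent to the constraint at $z_*$. Equations (16) and (A7) and Taylor's formula give

$$
\mathcal M[\tilde z]\ge\mathcal M[z]+\mathcal R[z](\tilde z-z)+c\|\tilde z-z\|^2 . \tag{A8}
$$

In particular, $\mathcal N$ contains at most one ground state $z_Q$ for each $Q$. For any $z\in\mathcal N$ with the same $Q$, put $e=\mathcal M[z]-\mathcal M[z_Q]$. Applying Eq. (A8) in both directions gives

$$
c\|z-z_Q\|^2\le e\le\|\mathcal R[z]\|^2/4c . \tag{A9}
$$

We check that the iterates stay in $\mathcal N$. As $z\to z_*$ in $\|\cdot\|_X$, we have $\ell\to0$ and hence $\|\eta\|_1\to0$. By Eqs. (A2) and (A5), $z_+\to z_*$ in $\|\cdot\|_X$. A smaller ball $\mathcal N'$ is therefore mapped into $\mathcal N$. For $z\in\mathcal N'$, monotonicity of the mass and Eqs. (A2) and (A9) give $\|z_+-z_Q\|_X\le Ce^{1/8}$. Hence all iterates stay in $\mathcal N'$ if $z_0$ and $z_Q$ lie in a still smaller ball $\mathcal N''$.

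Following Polyak's argument [23], we combine Eqs. (A4) and (A9) into $e_k\le C(e_k-e_{k+1})$. Thus $e_k$ decays geometrically, and so does $\|z_k-z_Q\|_X$. By Eqs. (11) and (A1), $\psi$, $s$, $b$, and $N$ converge uniformly at a geometric rate, and so do $\omega$ and $\Pi$ by steps 1 and 4. The function $T$ converges both uniformly and in $\|\cdot\|_0$, so Eq. (A6) gives the same conclusion for $\psi'$. This bounds $\mathrm{err}_k$. Taylor's formula at $z_Q$ gives the quadratic bound on the mass, proving (iii).

### 4. Small particle number

We pass to the Newtonian limit, as Lenzmann did for the pseudo-relativistic Hartree equation [14]. Put $x=Qr$, $\psi=Q^2f(x)$, and $\Pi=Q^2(f+Qh)$. Norms and derivatives of $f$ and $h$ refer to $x$. Then $\delta=Q^2d$ with $d=\int_x^\infty t[(f+Qh)^2+Q^2f'^2]dt$. The rescaled binding energy $\mathcal H_Q=(\mathcal M-\mathcal Q)/Q^3$ is given by

$$
2\mathcal H_Q=\|h\|_0^2+\|f'\|_0^2+\frac{\Lambda Q^2}{2}\|f^2\|_0^2-\int\left[\frac{e^{-Q^2d}-1+Q^2d}{Q^4}+\frac{1-e^{-Q^2d}}{Q^2}\,x^2\left(f^2+\frac{\Lambda Q^4f^4}{2}\right)\right]dx .
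$$

The constraint is $\int x^2f(f+Qh)dx=1$. Both expressions extend smoothly to $Q=0$, where $2\mathcal H_0=\|h\|_0^2+\|f'\|_0^2-\int d^2dx$.

The Gaussian in (iv) has $\mathcal H_Q=-1/6\pi+O(Q^2)$ and $S\le1$ for small $Q$. If $S[z]\le1$, Eqs. (A1) and (A5) give $S[z_+]\le C\sqrt Q\le1$. Part (ii) therefore yields a ground state in the class

$$
\mathcal C_Q=\{\text{ground states with }\mathcal Q=Q,\ S\le1,\ \mathcal H_Q\le-1/20\}.
$$

Take any member of $\mathcal C_Q$, and put $\epsilon=\sup F$. From $e^{-\epsilon}\|z\|^2\le2\mathcal M<2Q$ we obtain

$$
\|\Pi-\psi\|_0^2+\|\psi'\|_0^2\le CQ\epsilon .
$$

By the Cauchy–Schwarz inequality and Eq. (A5), each of $\sup r^2\psi^2$, $\int r\psi^2dr$, and $\int r\psi'^2dr$ is at most $CQ\sqrt\epsilon$. Since $\Pi\le C\psi$, this gives $\epsilon\le CQ\sqrt\epsilon$, or $\epsilon\le CQ^2$. Hence $\|f\|_1\le C$ and $s,b=1+O(Q^2)$.

Equation (14) and $\omega<1$ then give $U,\omega=1+O(Q^2)$, so $|h|\le CQf$. Equation (3) becomes $(x^2bf')'=x^2Wf$, with $W=(sU-\omega^2/b)/Q^2$ bounded. Hardy's inequality bounds $\int f'^2dx$ and therefore $\sup f$.

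Now let $Q\to0$ and argue as in Sec. 2 of this Appendix. Along a subsequence, $f$ and $f'$ converge locally and $(1-\omega^2)/Q^2\to\beta\ge0$. By Eq. (11), the limit solves

$$
\nabla^2f=(\beta-2u)f,\qquad u(x)=\int\frac{t^2f(t)^2}{\max(x,t)}\,dt . \tag{A10}
$$

It is nonzero, since otherwise the last integral in $\mathcal H_Q$ would tend to zero, contradicting $\mathcal H_Q\le-1/20$. Because $u\ge c/x$ at large $x$, Sturm comparison excludes $\beta=0$. The bound $W\ge\beta-C/x-o(1)$ and the cutoff argument then give convergence in $\|\cdot\|$. Equation (A2) upgrades it to $\|\cdot\|_X$, and the limit has $\|f\|_0=1$.

We use two published results. Equation (A10) has exactly one positive radial $H^1$ solution with $\|f\|_0=1$, and it minimizes $\mathcal H_0$ under that constraint [13,14]. Its linearization $L_+$ has no radial zero mode ([14], Theorem 4).

Minimality gives $L_+\ge0$ on $f^\perp$. A null direction $\xi\in f^\perp$ would obey $L_+\xi\propto f$. Scaling gives $L_+(2f+xf')=-2\beta f$, so $\xi\propto2f+xf'$. But $\int x^2f(2f+xf')dx=1/2$, so $\xi=0$. Since $L_+$ is a relatively compact perturbation of $-\nabla^2+\beta$, the constrained second variation of $\mathcal H_0$ is coercive.

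The estimates behind Eq. (A7) apply to $\mathcal H_Q$ and show that its second variation is jointly continuous in $(Q,f,h)$, including at $Q=0$. The Lagrange multiplier $(\omega-1)/Q^2$ tends to $-\beta/2$. For small $Q$, every member of $\mathcal C_Q$ is therefore stable, and the rescaled Eq. (A8) shows that there is only one. Part (iii) gives convergence of the whole sequence. The compactness argument of Sec. 2, applied to the fixed points $z_Q$, together with this uniqueness gives continuity in $Q$. This proves (iv).

### 5. The stable branch

A compact segment of the stable branch is covered by finitely many balls $\mathcal N''$ from Sec. 3. If the increments of $Q$ are small enough, each $z_Q$ and its successor lie in a common ball, at a fixed distance from its boundary. After finitely many iterations at one value of $Q$, the iterate with rescaled $\Pi$ also lies in that ball. Section 3 then gives convergence at the next value, which proves (v). ∎
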